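\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\title{\large Screening and antiscreening at all scales in Einstein gravity with Dirac fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\abstractname}{}\begin{abstract}
\noindent\textbf{Summary. --} We determine the global behaviour of the Einstein--Hilbert renormalization group (RG) flow with $N\ge3$ Dirac fields, for an arbitrary monotone cut-off profile and a running cosmological constant. The sign of one explicit constant decides the fate of the trajectories with nonpositive infrared cosmological constant. Either they all converge to a single ultraviolet fixed point, or the Newtonian coupling diverges on all of them. For the exponential cut-off on the spinor Laplacian we prove antiscreening at every scale, with two-sided bounds whose ratio tends to one at large $N$. For a cut-off on the Dirac operator the fixed point is reached with every profile if $N=3,4$ and with none if $N\ge10$. The numbers 4 and 10 are optimal.

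\medskip
\noindent{\small PACS 04.60.-m -- Quantum gravity.}\\
{\small PACS 11.10.Hi -- Renormalization group evolution of parameters.}
\end{abstract}}

The effective average action \cite{Reuter} gives nonperturbative evolution equations for the Newtonian and cosmological constants (see \cite{Review} for a recent review). Matter fields were included in refs.~\cite{Dou,Granda}. For $N$ Dirac fields and an exponential cut-off, Granda \cite{Granda} found $G_k=G_0[1-\omega G_0k^2+\dots]$ with $\omega>0$ for all $N$. This shows antiscreening to first order in $G_0k^2$, with the cosmological constant neglected. The equations of pure gravity were later found to have a non-Gaussian fixed point \cite{Souma,Litim}, and their trajectories were classified with numerical help in ref.~\cite{RS}. The work closest to ours is that of Percacci and Perini \cite{PP}. Using another gauge and a family of exponential cut-offs, they found, partly numerically, that with an excess of fermions there is one attractive fixed point or none, according to the sign of a coefficient which governs the limit $\lambda\to-\infty$. The fermionic contribution depends on the operator on which the cut-off is imposed, and ref.~\cite{DP} argues for the Dirac operator. Bounds on $N$ for particular cut-offs were obtained in refs.~\cite{DEP,Daas}, while a vertex expansion gives a fixed point for all $N$ \cite{MPR}.

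An attractive fixed point need not be reached from the weakly coupled regime. A trajectory may end on the line where the anomalous dimension is singular, or it may approach a limit cycle, and such cycles do occur in the tetrad version of the flow \cite{HR}. The question is simple in schemes where the cosmological constant drops out of the propagators \cite{GKL}. For the original equations we know of no proof, even for a single cut-off. Here we settle it for all profiles at once when $N\ge3$. We prove that a sign criterion of the kind found in ref.~\cite{PP} is necessary and sufficient for the fixed point, that it controls entire trajectories, and that $G_k$ diverges when it fails. All statements refer to the truncated equations, in which we make no further approximation.

We consider the Euclidean truncation
\begin{equation}
\Gamma_k=\int d^4x\sqrt g\,\Bigl[\frac{-R+2\bar\lambda_k}{16\pi G_k}+\sum_{i=1}^N\bar\psi^i\,i\gamma^\mu\nabla_\mu\psi_i\Bigr],\tag{1}
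\end{equation}
with the harmonic gauge fixing and the graviton and ghost cut-offs of refs.~\cite{Reuter,Granda}. By a \emph{profile} we mean any nonincreasing Lipschitz function $R^{(0)}(z)$ on $z\ge0$ with $R^{(0)}(0)=1$ and $R^{(0)}=O(z^{-3})$ at infinity. Put $P=z+R^{(0)}$ and $W=R^{(0)}-zR^{(0)\prime}$, so that $W\ge R^{(0)}\ge0$. The threshold functions which we need are
\begin{equation}
\Phi^p_j(w)=\int_0^\infty\frac{z^{j-1}W\,dz}{(P+w)^p},\qquad
\tilde\Phi^p_j(w)=\int_0^\infty\frac{z^{j-1}R^{(0)}\,dz}{(P+w)^p},\qquad j=1,2.\tag{2}
\end{equation}
They are analytic for $w>-\min P$. We abbreviate
\[
\varphi_1=\Phi^1_1(0),\quad \varphi_2=\Phi^1_2(0),\quad
\rho=\frac{\Phi^2_2(0)}{\varphi_1},\quad \sigma=\frac{\tilde\Phi^1_2(0)}{\varphi_2},\quad
I=\frac1{\varphi_2}\int_0^\infty R^{(0)}dz .
\]
Let $L=\ln(P/z)$. Then $W/P=-zL'$, $W/P^2=-(R^{(0)}/P)'$ and $R^{(0)}/P=1-e^{-L}$. Integration by parts gives $\varphi_1=\int L\,dz$, $\varphi_2=2\int zL\,dz$ and $\Phi^2_2(0)=\int(1-e^{-L})dz$, while $\tilde\Phi^1_2(0)=\int z(1-e^{-L})dz$. Since $1-e^{-L}<L$ for $L>0$, every profile satisfies
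\begin{equation}
0<\rho<1,\qquad 0<\sigma<\tfrac12 .\tag{3}
\end{equation}

For a field with kinetic operator $-\Box+E$, the cut-off may be a function of $-\Box$ (type I) or of $-\Box+E$ (type II) \cite{CPR}. For spinors, type I is the choice of ref.~\cite{Granda}, and type II is the cut-off on the Dirac operator. By the heat kernel expansion, a real boson with $d$ components and $\mathrm{tr}\,E=eR$ adds to $\partial_t\Gamma_k$, where $t=\ln k$, the term
\[
\frac1{16\pi^2}\int d^4x\sqrt g\,\Bigl[d\,\varphi_2k^4+\Bigl(\frac d6-\kappa e\Bigr)\varphi_1k^2R\Bigr],
\qquad \kappa=\begin{cases}\rho&\text{(type I)},\\ 1&\text{(type II)}.\end{cases}
\]
A Dirac field counts as $(d,e)=(-4,-1)$. We may also include $N_S$ minimally coupled scalars, with $(1,0)$, and $N_V$ gauge fields, which together with their ghosts have $(2,1)$. The gravitational ghosts count as $(-8,2)$ and are of type I. If all matter fields have the same type of cut-off, they enter only through the two numbers
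\begin{equation}
n=4N-N_S-2N_V,\qquad C=\varphi_1\bigl[8+12\rho+n-6\kappa(N-N_V)\bigr].\tag{4}
\end{equation}
We add the graviton terms of ref.~\cite{Reuter} and set $g=k^2G_k$, $\lambda=\bar\lambda_k/k^2$ and $w=-2\lambda$. The evolution equations are
\begin{equation}
\begin{aligned}
\partial_tg&=(2+\eta_N)g,\qquad \eta_N=\frac{gB_1}{1-gB_2},\\
\partial_t\lambda&=-(2-\eta_N)\lambda+\frac g{2\pi}\bigl[10\Phi^1_2(w)-(8+n)\varphi_2-5\eta_N\tilde\Phi^1_2(w)\bigr],\\
6\pi B_1&=10\Phi^1_1(w)-36\Phi^2_2(w)-C,\qquad 6\pi B_2=18\tilde\Phi^2_2(w)-5\tilde\Phi^1_1(w).
\end{aligned}\tag{5}
\end{equation}
For type I and $N_S=N_V=0$ these are eqs.~(17) and (19)--(21) of ref.~\cite{Granda}. In what follows $n$ and $C$ may be regarded as independent real parameters.

We first bring the system to a form in which it can be estimated uniformly in the profile. Let
\[
u=\frac{6\pi}{\varphi_2\,g},\qquad v=wu,\qquad \gamma=-\eta_N,\qquad m=48+6n,\qquad c=\frac C{\varphi_2},
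\]
and define four functions of $w$ by
\[
a=m-\frac{60\Phi^1_2}{\varphi_2},\qquad \tilde a=\frac{30\tilde\Phi^1_2}{\varphi_2},\qquad
b=-\frac{6\pi B_1}{\varphi_2},\qquad \tilde b=\frac{6\pi B_2}{\varphi_2}.
\]
Then (5) becomes
\begin{equation}
\partial_t\ln u=\gamma-2,\qquad \partial_tv=a-\gamma\tilde a-4v,\qquad
\gamma=\frac{b}{u-\tilde b}=\frac{wb}{D},\tag{6}
\end{equation}
where $D=v-w\tilde b=v(1-gB_2)$. Antiscreening means $\gamma>0$. In terms of
\[
\alpha=a-2\tilde a,\qquad \beta=b+2\tilde b,\qquad F=\alpha-2w\beta,
\]
eqs.~(6) can also be written as
\begin{equation}
D\,\partial_t\ln u=w\beta-2v,\qquad 2D\,\partial_tv=(2D-\tilde a)(\alpha-4v)+\tilde aF.\tag{7}
\end{equation}

Next we introduce the positive measures
\[
d\mu=\frac{zW\,dz}{\varphi_2P},\qquad d\tilde\mu=\frac{zR^{(0)}dz}{\varphi_2P},\qquad \nu=\mu+\tilde\mu .
\]
Their masses are $1$, $\sigma<1/2$ and $1+\sigma<3/2$, and $\tilde\mu\le\mu$. For $w\ge0$ put
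\[
y=\frac w{P+w}\in[0,1),\qquad \chi=36-\frac{10P}z\le26 .
\]
The definitions (2) give
\begin{equation}
\begin{aligned}
a&=m-60+60\int y\,d\mu, &\tilde a&=30\int(1-y)\,d\tilde\mu,\\
wb&=cw+\int y(\chi-36y)\,d\mu, & w\tilde b&=\frac12\int y(\chi-36y)\,d\tilde\mu .
\end{aligned}\tag{8}
\end{equation}
From now on a prime denotes $d/dw$. Since $wy'=y(1-y)$, the functions $q=-w^2b'$ and $\tilde q=-w^2\tilde b'$ are
\begin{equation}
q=\int y^2(36+\chi-72y)\,d\mu,\qquad \tilde q=\frac12\int y^2(36+\chi-72y)\,d\tilde\mu .\tag{9}
\end{equation}
With $v_0=(m-60-60\sigma)/4$ and $J=\int y\,d\nu$ we also have
\begin{equation}
\alpha=4v_0+60J,\qquad F=4v_0-2cw+2\int y(30-\chi+36y)\,d\nu .\tag{10}
\end{equation}
The function $\chi$ is integrable, with $\int(36-\chi)d\mu=20I$ and $\int(36-\chi)d\tilde\mu=10I$. Moreover $\chi-36\le y(\chi-36y)\le y(26-36y)<5$. Hence, for all $w\ge0$,
\begin{equation}
\begin{gathered}
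0<\tilde a<15,\qquad -5I\le w\tilde b<\tfrac54,\qquad wb\ge cw-20I,\\
\tilde a+2w\tilde b=\int\bigl[30-y(30-\chi+36y)\bigr]d\tilde\mu<15 .
\end{gathered}\tag{11}
\end{equation}
We shall also need the divergence $T$ of the vector field (6) in the coordinates $(\ln u,v)$. Regarded as a function of $u$ and $w$, $\gamma$ obeys $u\partial_u\gamma=-\gamma v/D$ and $w\partial_w\gamma=-(q+\gamma\tilde q)/D$. With $w=v/u$ this gives
\begin{equation}
T=-4+\frac{w(a'-\gamma\tilde a')}v+\frac{(q+\gamma\tilde q)(1+\tilde a/v)-\gamma v}{D}.\tag{12}
\end{equation}

Let us now find the fixed points with $g>0$ and $\lambda\le0$. We assume $n\ge8$, so that $m\ge96$ and $v_0>3/2$ by (3). At a fixed point $\gamma=2$, and therefore $4v=\alpha>0$ and $2v=w\beta$. Thus $w>0$ and $F(w)=0$. The integral in (10) is nonnegative and bounded in $w$. It follows that $F$ has no zero if $c\le0$, and at least one if $c>0$. Differentiating (10), and using $y^2(32-72y)<1$, we get
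\[
F-wF'=4v_0-2\int y^2(6+\chi-72y)\,d\nu>6-3>0 .
\]
So $F/w$ is strictly decreasing. For $c>0$ the zero $w_*$ is therefore unique, and $F'(w_*)<0$.

At $w=w_*$ and $v=\alpha/4=v_0+15J$, eq.~(8) and $2\tilde\mu\le\nu$ give $w\tilde b\le13J/2<v/2$. Hence $D>v/2$, and this point is a regular zero of the vector field. By (7) we have $\partial_tv=F+(2D-\tilde a)\partial_t\ln u$, so the stability matrix has determinant $-2w_*F'(w_*)/D>0$. Its trace is $T$, and (12) gives
\[
vT=-(\alpha-w\alpha')+\frac vD\Bigl[(q+2\tilde q)\Bigl(1+\frac{\tilde a}v\Bigr)-2v\Bigr].
\]
Here $\alpha-w\alpha'=4v_0+60\int y^2d\nu>6$. Since $y(62-72y)<27/2$, eq.~(9) gives $q+2\tilde q\le27J/2<0.9\,(v-3/2)$. The square bracket is then smaller than
\[
0.9\Bigl(v-\frac32\Bigr)\Bigl(1+\frac{15}v\Bigr)-2v=12.15-1.1\,v-\frac{20.25}v<3 .
\]
As $0<v/D<2$, we find $T<0$. We have proved the following statement.

\medskip\noindent
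\textbf{(A)} \emph{Let $n\ge8$, which for Dirac fields alone means $N\ge2$. For every profile, the system} (5) \emph{has a fixed point with $g>0$ and $\lambda\le0$ if and only if $C>0$. It is unique in this quadrant, it has $\lambda_*<0$, and both critical exponents have positive real part.}
\medskip

We turn to the global flow, and assume from here on that $n\ge12$. Then $m\ge120$ and $v_0>15/2$. Define
\[
\Omega=\{v\ge v_0,\ u\ge v_0/w_*\}\quad\text{if }c>0,\qquad
\Omega=\{v\ge v_0,\ u>0\}\quad\text{if }c\le0 .
\]
By (11), everywhere in $\Omega$ we have
\begin{equation}
D>v-\tfrac54>0,\qquad 2D-\tilde a>2v-15>0 .\tag{13}
\end{equation}
In particular, $\Omega$ does not meet the singular line $gB_2=1$.

No trajectory can leave $\Omega$ through its sides as $k$ increases. On the side $v=v_0$ we have $F\ge0$, because either $c\le0$ or $w\le w_*$. Also $\alpha-4v=60J>0$ there, so (7) and (13) give $\partial_tv>0$. For $c>0$ there is a second side, $u=v_0/w_*$, on which $w\ge w_*$. We integrate $-\beta'=(q+2\tilde q)/w^2$ from $w_*$ to $w$. At fixed $z$ we have $dw/w^2=dy/(Py^2)$ and $w_*/P=y_*/(1-y_*)$, where $y_*$ is the value of $y$ at $w_*$. Writing $x_+=\max(x,0)$, we obtain from (9)
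\[
w_*[\beta(w_*)-\beta(w)]\le\int d\nu\,\frac{y_*}{1-y_*}\int_{y_*}^1(62-72y)_+\,dy\le27J(w_*),
\]
since the inner integral is $(62-72y_*)_+^2/144\le27(1-y_*)$. But $w_*\beta(w_*)=\alpha(w_*)/2=2v_0+30J(w_*)$. Hence $\beta(w)>2v_0/w_*=2u$, and $\partial_tu>0$ on this side by (7).

Both $u$ and $v$ are bounded above along a forward trajectory in $\Omega$. Indeed, $\beta$ is bounded for $w\ge0$, and $u$ decreases when $2u>\sup\beta$. Further, (11) gives $-\gamma\tilde a\le(|c|w+20I)\tilde a/D$, which is bounded because $w\tilde a\le30\varphi_2^{-1}\int zR^{(0)}dz$. Thus $\partial_tv\le\mathrm{const}-4v$.

We next check that the trajectories of interest start in $\Omega$. They are those of types IIa and Ia in the terminology of ref.~\cite{RS}, for which $G_k\to G_0>0$ and $\bar\lambda_k\to\bar\lambda_0\le0$ as $k\to0$. A positive limit $\bar\lambda_0$ is impossible, since $w$ would leave the domain of (2).

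For $\bar\lambda_0=0$ we mean the separatrix, which leaves the Gaussian point $g=\lambda=0$ with $g>0$. That point is a saddle with eigenvalues $\pm2$, so the separatrix exists and is unique up to a shift of $t$, which fixes $G_0$. Along it $\lambda$ and $\gamma$ are $O(g)$ as $t\to-\infty$, and so $v$ is bounded. Then (6) gives
\[
v(t)=\int_{-\infty}^te^{-4(t-t')}(a-\gamma\tilde a)\,dt'\ \longrightarrow\ \frac{a(0)}4=v_0+15\sigma\qquad(t\to-\infty).
\]
Since $u\to\infty$, the separatrix lies in $\Omega$ for small $k$.

For $\bar\lambda_0<0$ we write (5) as equations for $dG_k/dk^2$ and $d\bar\lambda_k/dk^2$. Their right-hand sides are smooth functions of $k^2$, $G_k$, $\bar\lambda_k$ and the threshold functions at $w=-2\bar\lambda_k/k^2$. The threshold functions vanish as $w\to\infty$, and their derivatives with respect to $\ln w$ are bounded. The right-hand sides are therefore continuous up to $k=0$ and Lipschitz near $(G_0,\bar\lambda_0)$, and there is a unique solution with these initial values. On it $u,v\to\infty$ as $k\to0$, so it too starts in $\Omega$.

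We use three standard facts on smooth planar flows \cite{Perko}. The limit set of a forward trajectory confined to a compact set contains a fixed point or is a periodic orbit (Poincar\'e--Bendixson). A periodic orbit in a simply connected domain encloses a fixed point. Finally, no smooth positive multiple of the vector field has negative divergence throughout the interior of a periodic orbit (Dulac).

Let $c>0$. Every forward trajectory in $\Omega$ stays in a compact set. The only fixed point in $\Omega$ is attractive by (A), so all these trajectories converge to it unless $\Omega$ contains a periodic orbit. Suppose that there is such an orbit. It encloses the fixed point, and so it has a point with $w=w_*$.

We claim that $\gamma>0$ on the orbit. For $w\ge w_*$ we have $F\le0$, and hence $wb=w\beta-2w\tilde b>\alpha/2-5/2>0$. If $b$ vanished somewhere on the orbit, there would be an arc $t_1<t<t_2$ lying in $w>w_1$ with both ends on $w=w_1$, where $w_1\in(0,w_*)$ is the largest zero of $b$. At the ends $\gamma=0$, and (6) gives $\partial_t\ln w=a(w_1)/v-2$. The directions of crossing then require
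\[
v(t_1)\le v_1\le v(t_2),\qquad v_1=\frac{a(w_1)}2>\frac{m-60}2\ge\frac m4 .
\]
On the closed arc, however, $\gamma\ge0$, so that $\partial_tv\le m-4v<0$ whenever $v\ge v_1$. This forces $v(t_2)<v_1$, a contradiction. Thus $\gamma>0$ on the orbit. The same holds in its interior, which lies in $\Omega$ and contains no new values of $w$.

Now multiply the vector field by $M=u^{-1}v^{-2/5}$. Its divergence in the coordinates $(\ln u,v)$ becomes $M(T+\partial_t\ln M)=M(T_0+\gamma T_1)$, where by (6) and (12)
\begin{equation}
\begin{aligned}
T_0&=-\frac25+\frac1v\Bigl[wa'-\frac25a+q\,\frac{v+\tilde a}D\Bigr],\\
T_1&=-1+\frac1v\Bigl[\frac25\tilde a-w\tilde a'\Bigr]+\frac{\tilde q(1+\tilde a/v)-v}D .
\end{aligned}\tag{14}
\end{equation}
The square bracket in $T_1$ equals $30\int(1-y)(y+\frac25)d\tilde\mu<15\cdot0.49<v$. Since $y^2(62-72y)<7$, we have $\tilde q<7/4$, and so $\tilde q(1+\tilde a/v)<21/4<v$. Hence $T_1<0$ in $\Omega$.

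To estimate $T_0$, note that $0<(v+\tilde a)/D<(v+15)/(v-5/4)<18/5$. By (8), (9) and $m\ge120$, the square bracket in $T_0$ is at most
\[
-24+\int\Bigl[y(36-60y)+\frac{18}5y^2(62-72y)_+\Bigr]d\mu .
\]
For $y\ge31/36$ the integrand is negative. For smaller $y$ it is exactly
\[
26.4+4.8\,(y-\tfrac12)-(96+259.2\,y)(y-\tfrac12)^2\le26.4+\frac{4.8^2}{4\cdot96}<27 .
\]
Therefore $T_0<-2/5+3/v<0$. The divergence is negative throughout the interior of the supposed orbit, which contradicts Dulac's criterion. This proves convergence for $c>0$.

Let $c\le0$. By (8) and dominated convergence, $wb-cw\to-20I$ as $w\to\infty$. Choose $w_2$ such that $wb\le cw-10I$ for $w\ge w_2$. Every trajectory in $\Omega$ enters the strip $u\le v_0/w_2$, since otherwise it would stay in a compact set and $\Omega$ would contain a fixed point. In the strip $w\ge w_2$ and $\gamma<0$, so $u$ decreases and the trajectory stays there. Along it $D\le v+5I$ is bounded by a constant $D_1$, and thus
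\[
\partial_t\ln G_k=-\gamma\ge\frac{10I}{D_1},\qquad \partial_tu\le\gamma u\le\frac{c\,v_0}{D_1}.
\]
The solution can end only by reaching $u=0$. If $c<0$ it does so at a finite scale. If $c=0$, then $\gamma$ is bounded by (11) and (13), so the solution exists for all $k$ and $G_k$ grows at least like a power of $k$. We arrive at our main result.

\medskip\noindent
\textbf{(B)} \emph{Let $n\ge12$, which for Dirac fields alone means $N\ge3$. Take any profile, and consider the separatrix or any trajectory with $G_0>0$ and $\bar\lambda_0<0$. Along it $\lambda<0$ and $1-gB_2>0$, and:}
\begin{itemize}
\item[(i)] \emph{if $C>0$, it exists for $0<k<\infty$ and converges to the fixed point of} (A)\emph{, so that $G_k\sim g_*/k^2$;}
\item[(ii)] \emph{if $C=0$, it exists for $0<k<\infty$ and $G_k\to\infty$ as $k\to\infty$;}
\item[(iii)] \emph{if $C<0$, then $G_k\to\infty$ at a finite scale (a Landau pole).}
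\end{itemize}

We can now replace the first-order formula for $G_k$ by bounds valid at every scale. For $w\ge0$ the definition of $b$ gives
\begin{equation}
C-\delta\le\varphi_2b\le C+36\rho\varphi_1\tag{15}
\end{equation}
with $\delta=10\varphi_1$. A smaller $\delta$ is available if the profile is convex and $P\ge1$. This covers the exponential profile $z/(e^z-1)$ and the optimized profile $(1-z)_+$ \cite{Litim}. In that case $W\le1$ and $1+w\le P+w\le1+w+z$. The substitution $z=(1+w)x$ yields, for all $w>-1$,
\begin{equation}
\varphi_2b-C=\int_0^\infty\frac{W\,dz}{P+w}\Bigl(\frac{36z}{P+w}-10\Bigr)
\ge-\int_0^{5/13}\Bigl(10-\frac{36x}{1+x}\Bigr)dx\ge-\frac{25}{13},\tag{16}
\end{equation}
because the last integrand is convex and falls from 10 to 0. For such profiles we may take $\delta=25/13$. Finally, (6) and (11) give, in $\Omega$,
\[
\frac{d}{dk^2}\frac1{G_k}=\frac\gamma{2g}=\frac{\varphi_2b}{12\pi}\,\frac vD,\qquad
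1-\frac5{4v_0}\le\frac Dv\le1+\frac{5I}{v_0}.
\]
Integrating from $k=0$, we obtain the following statement.

\medskip\noindent
\textbf{(C)} \emph{If $n\ge12$ and $C>\delta$, then $G_k$ is strictly decreasing on every trajectory of} (B)\emph{, and for all $k$}
\begin{equation}
\frac{G_0}{1+\omega_+G_0k^2}\le G_k\le\frac{G_0}{1+\omega_-G_0k^2},\tag{17}
\end{equation}
\emph{where}
\[
\omega_-=\frac{C-\delta}{12\pi(1+5I/v_0)},\qquad \omega_+=\frac{C+36\rho\varphi_1}{12\pi\bigl(1-5/(4v_0)\bigr)} .
\]
An expression of this form was proposed in ref.~\cite{BR} as an approximation for pure gravity with $\lambda$ neglected. The bounds (17) include the running of $\lambda$ and do not depend on $\bar\lambda_0\le0$.

Let us apply these results to Dirac fields alone. The exponential profile has $\varphi_1=\pi^2/6$ and $\rho=6/\pi^2$, and the optimized one has $\varphi_1=1$ and $\rho=1/2$. Every value of $\rho$ allowed by (3) occurs, since direct integration for $R^{(0)}=(1-\epsilon z)_+$ gives
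\begin{equation}
\rho=\frac1{\ln\epsilon}-\frac1{\epsilon-1},\tag{18}
\end{equation}
which tends to 1 as $\epsilon\to0$ and to 0 as $\epsilon\to\infty$.

For the type I cut-off, $C=\varphi_1[16+(N-2)(4-6\rho)]$. If $\rho\le2/3$, then $C\ge16\varphi_1>\delta$ for all $N\ge3$, so gravity is antiscreening at every scale and reaches the fixed point. This includes the setting of ref.~\cite{Granda}, where
\[
\omega_\pm=\frac{(\pi^2-9)N}{18\pi}\,\bigl[1+O(1/N)\bigr].
\]
There (17) determines $G_k$ with a relative error $O(1/N)$, uniformly in $k$. In that setting (16) also shows that $\eta_N<0$ for every $N\ge0$ in the whole region $g>0$, $\lambda<1/2$, $gB_2<1$. If instead $\rho>2/3$, as happens for $\epsilon=1/10$, there is a Landau pole for all $N>(4+6\rho)/(3\rho-2)$. Hence antiscreening at all scales holds for all $N\ge3$ if and only if $\rho\le2/3$.

For the type II cut-off, $C=2\varphi_1(4+6\rho-N)$. With $N\ge3$, the fixed point is reached if and only if
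\begin{equation}
N<4+6\rho .\tag{19}
\end{equation}
By (3) this holds for every profile when $N=3,4$ and for none when $N\ge10$. By (18) both outcomes occur for each $N$ from 5 to 9. The largest allowed $N$ is 7 for the exponential profile and 6 for the optimized one. For these two profiles every allowed $N\ge3$ has $C\ge2>25/13$, so antiscreening again holds at all scales. The first-order coefficient, $\omega=-B_1|_{w=0}/2=\varphi_1(24\rho-1-N)/(6\pi)$, does not decide the outcome. For the exponential profile and $8\le N\le13$, the coupling on the separatrix first decreases and then diverges at a finite scale.

The matter content of the Standard Model, $N=45/2$, $N_S=4$ and $N_V=12$, has $n=62$ and $C=\varphi_1(70+12\rho-63\kappa)>7\varphi_1$. With three right-handed neutrinos, $n=68$ and $C=\varphi_1(76+12\rho-72\kappa)>4\varphi_1$. Both fall under case (i) of (B), for every profile and for either type of matter cut-off.

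We have not proved global convergence for $N\le2$, nor classified fixed points with $\lambda>0$, which the trajectories of (B) never reach. The results concern the background couplings in the harmonic gauge, and other gauges, matter interactions or higher curvature terms may change the thresholds. Within the truncation (1) and for $N\ge3$, the ultraviolet fate of the Newtonian coupling on these trajectories is fixed by the sign of $C$, to which only the ghosts and the matter fields contribute.

\begin{thebibliography}{99}
\bibitem{Reuter} \textsc{Reuter M.}, \textit{Phys. Rev. D}, \textbf{57} (1998) 971, hep-th/9605030.
\bibitem{Review} \textsc{Eichhorn A.}, \textit{Asymptotically safe quantum gravity and its phenomenology -- a review}, arXiv:2606.21522.
\bibitem{Dou} \textsc{Dou D.} and \textsc{Percacci R.}, \textit{Class. Quantum Grav.}, \textbf{15} (1998) 3449, hep-th/9707239.
\bibitem{Granda} \textsc{Granda L. N.}, \textit{Nonperturbative Newtonian coupling in Einstein gravity with Dirac fields}, hep-th/0501239.
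\bibitem{Souma} \textsc{Souma W.}, \textit{Prog. Theor. Phys.}, \textbf{102} (1999) 181; \textsc{Lauscher O.} and \textsc{Reuter M.}, \textit{Phys. Rev. D}, \textbf{65} (2002) 025013.
\bibitem{Litim} \textsc{Litim D. F.}, \textit{Phys. Rev. D}, \textbf{64} (2001) 105007; \textit{Phys. Rev. Lett.}, \textbf{92} (2004) 201301.
\bibitem{RS} \textsc{Reuter M.} and \textsc{Saueressig F.}, \textit{Phys. Rev. D}, \textbf{65} (2002) 065016, hep-th/0110054.
\bibitem{PP} \textsc{Percacci R.} and \textsc{Perini D.}, \textit{Phys. Rev. D}, \textbf{67} (2003) 081503, hep-th/0207033.
\bibitem{DP} \textsc{Don\`a P.} and \textsc{Percacci R.}, \textit{Phys. Rev. D}, \textbf{87} (2013) 045002, arXiv:1209.3649.
\bibitem{DEP} \textsc{Don\`a P.}, \textsc{Eichhorn A.} and \textsc{Percacci R.}, \textit{Phys. Rev. D}, \textbf{89} (2014) 084035, arXiv:1311.2898.
\bibitem{Daas} \textsc{Daas J.}, \textsc{Oosters W.}, \textsc{Saueressig F.} and \textsc{Wang J.}, arXiv:2005.12356; arXiv:2107.01071.
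\bibitem{MPR} \textsc{Meibohm J.}, \textsc{Pawlowski J. M.} and \textsc{Reichert M.}, \textit{Phys. Rev. D}, \textbf{93} (2016) 084035, arXiv:1510.07018.
\bibitem{HR} \textsc{Harst U.} and \textsc{Reuter M.}, \textit{JHEP}, \textbf{05} (2012) 005.
\bibitem{GKL} \textsc{Gies H.}, \textsc{Knorr B.} and \textsc{Lippoldt S.}, arXiv:1507.08859; \textsc{Alkofer N.} and \textsc{Saueressig F.}, arXiv:1802.00498.
\bibitem{CPR} \textsc{Codello A.}, \textsc{Percacci R.} and \textsc{Rahmede C.}, \textit{Ann. Phys.}, \textbf{324} (2009) 414.
\bibitem{Perko} \textsc{Perko L.}, \textit{Differential Equations and Dynamical Systems}, 3rd edition (Springer, New York) 2001, Chaps.~2 and 3.
\bibitem{BR} \textsc{Bonanno A.} and \textsc{Reuter M.}, \textit{Phys. Rev. D}, \textbf{62} (2000) 043008.
\end{thebibliography}
\end{document}
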